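\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\Box$\bigskip}
\newcommand{\claim}[2]{\medskip{\bf Claim #1.} {\em #2}\par}

\begin{document}
\title{\bf Realcompactness and nonadditive biseparating maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all pairs of metrizable topological vector spaces $E,F$ for which a biseparating map $C^*(X,E)\to C^*(Y,F)$, not assumed additive or continuous, forces the realcompactifications of $X$ and $Y$ to be homeomorphic. In particular, Araujo's theorem on infinite-dimensional normed spaces holds without additivity. For infinite-dimensional Banach spaces we give necessary and sufficient conditions for such a map to exist. They are the same as for $C(X,E)$ and $C(Y,F)$.
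\end{abstract}

\section{Introduction}

For a completely regular space $X$ and a real or complex topological vector space $E$, write $C(X,E)$ for the continuous maps from $X$ to $E$, and $C^*(X,E)$ for those with bounded range. We omit $E$ when it is the scalar field.

The ring $C(X)$ determines the realcompactification $\upsilon X$ (see \cite{GJ}), and Araujo, Beckenstein and Narici \cite{ABN} showed that addition and disjointness already do so. The ring $C^*(X)=C(\beta X)$ determines only the Stone-\v Cech compactification. Araujo discovered that this loss of information disappears in infinite dimensions. His main theorem \cite[Theorem 3.4]{A1} says that an {\em additive} biseparating map $C^*(X,E)\to C^*(Y,F)$, with $E$ and $F$ infinite-dimensional normed spaces, yields a homeomorphism between $\upsilon X$ and $\upsilon Y$. It gives the same conclusion for modules over normal local rings. Linear biseparating maps were then described in \cite{A2}. For realcompact $X$ and $Y$, Araujo and Jarosz \cite{AJ} determined when there is a linear one from $C(X,E)$ onto $C(Y,F)$.

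Additivity has since been relaxed. Valov \cite{V} considered subadditive separating maps, and Feng and Leung \cite{FL} introduced the nonlinear biseparating maps used here. For arbitrary Hausdorff topological vector spaces they proved that $C(X,E)$ determines a realcompact space $X$ \cite[Theorem 3.8]{FL}. They also described the maps when $X$ and $Y$ are metric. For bounded functions on general spaces, however, their conclusion is that $\beta X$ and $\beta Y$ are homeomorphic \cite[Theorem 3.4]{FL}.

Does Araujo's phenomenon survive without additivity, and for which spaces of values? His proof controls bounds through the identity $T^{-1}(g/n^2)=(T^{-1}g)/n^2$, which is no longer available. We show instead that a point of $Y$ lying outside $\upsilon X$ produces a sequence of functions on $F$ that detects relative compactness. This restricts $E$ and $F$ severely, and every pair meeting the restrictions gives a counterexample. The result is an exact answer for all metrizable $E$ and $F$ (Theorem \ref{range}). Infinite-dimensional normed spaces are on the positive side, but infinite dimension alone is not enough: the theorem fails for $E=F=\ell_2^{\N}$.

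We then strengthen the conclusion until it becomes sufficient as well. Theorem \ref{class} classifies the spaces $C^*(X,E)$ and $C(X,E)$ for all completely regular $X$ and all infinite-dimensional Banach spaces $E$. It is a nonlinear counterpart of the result of Araujo and Jarosz, who already met $P$-spaces as the degenerate case. We also treat the case where exactly one of two normed spaces is finite-dimensional, and the case of modules.

\section{Definitions and notation}

Throughout, $X$ and $Y$ are nonempty completely regular Hausdorff spaces. The spaces $E$ and $F$ are nonzero metrizable topological vector spaces, which we regard as real. We write $|E|$ for the cardinality of $E$, $\dens E$ for its density character, and $\cc=|\R|$. The cozero set of $f$ is $c(f)$, and $\widehat e$ is the constant function with value $e$.

As in \cite{A1}, a subring $A\subset C(X)$ is {\em normal} if any two disjoint closed subsets of $\beta X$ are separated by the extension of some $a\in A$ with $0\le a\le1$, equal to $1$ on the first and $0$ on the second. We call $A(X,E)\subset C(X,E)$ {\em admissible} if it is a module over a normal ring and its members have no common zero. Both $C(X,E)$ and $C^*(X,E)$ are admissible. We call $A(X,E)$ {\em local} if it contains every function that agrees near each point with one of its members.

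\begin{definition}
{\em (\cite{FL}) A bijection $T:A(X,E)\to A(Y,F)$ is {\em biseparating} if, for all $f,g,k\in A(X,E)$,
\[c(f-k)\cap c(g-k)=\emptyset\iff c(Tf-Tk)\cap c(Tg-Tk)=\emptyset .\]}
\end{definition}

For additive maps this is the notion in \cite{A1}. Inverses and composites of biseparating maps are biseparating. If $X$ and $Y$ share a dense subspace on which $c(f-g)$ and $c(Tf-Tg)$ always have the same trace, then the bijection $T$ is biseparating. All the biseparating maps we construct are composites of maps of this kind.

Recall that $E$ is {\em locally bounded} if it has a bounded neighborhood of $0$.

\begin{definition}
{\em The ordered pair $(E,F)$ is {\em exceptional} if $|E|=\cc$ and one of the following holds.
\begin{itemize}
\item[(E1)] $E$ is locally bounded and $F$ is finite-dimensional.
\item[(E2)] $E$ is not locally bounded, and $F$ is infinite-dimensional, separable and complete.
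\end{itemize}}
\end{definition}

\begin{definition}
{\em We denote by $\upsilon_EX$ the set of points of $\beta X$ at which every $f\in C(X,E)$ has a limit in $E$.}
\end{definition}

This is a form of the $E$-compactification of Engelking and Mr\'owka \cite{EM}. Since $E$ contains a closed line, $X\subset\upsilon_EX\subset\upsilon X$. If $|E|$ is nonmeasurable, then $E$ is realcompact \cite[Chapter 15]{GJ}, and so $\upsilon_EX=\upsilon X$.

We use two descriptions of $\upsilon X$ from \cite[Chapter 8]{GJ}. It is the smallest realcompact space between $X$ and $\beta X$. It is also the set of $p\in\beta X$ such that every countable intersection of neighborhoods of $p$ meets $X$.

A point is a {\em $P$-point} if every countable intersection of its neighborhoods is a neighborhood. A {\em $P$-space} is a space consisting of $P$-points. A point of $X$ is a $P$-point of $X$ exactly when it is one of $\beta X$. If $X$ is a $P$-space, then so is every subspace of $\upsilon X$, and continuous maps from $X$ to metric spaces are locally constant (see \cite{GJ}).

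\section{Main results}

Our first theorem gives the exact range of validity of Araujo's conclusion.

\begin{theorem}\label{range}
For nonzero metrizable topological vector spaces $E$ and $F$, the following are equivalent.
\begin{itemize}
\item[(i)] For all $X$ and $Y$, if there is a biseparating map $C^*(X,E)\to C^*(Y,F)$, then $\upsilon X$ and $\upsilon Y$ are homeomorphic.
\item[(ii)] Neither $(E,F)$ nor $(F,E)$ is exceptional.
\end{itemize}
If $(E,F)$ is exceptional, there is a biseparating map $C^*(\N,E)\to C^*(\beta\N,F)$.
\end{theorem}

Reading off the definition gives the following.

\begin{corollary}\label{normed}
Statement (i) holds whenever $E$ and $F$ are infinite-dimensional normed or quasi-normed spaces. For $E=F$, it fails exactly when $E$ is finite-dimensional, or is separable, complete and not locally bounded.
\end{corollary}

Thus (i) holds for $E=F=\ell_\infty^{\N}$ and fails for $E=F=\ell_2^{\N}$. We next describe when a biseparating map exists.

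\begin{theorem}\label{class}
Let $E$ and $F$ be infinite-dimensional normed spaces, and consider these statements.
\begin{itemize}
\item[(i)] There is a biseparating map $C^*(X,E)\to C^*(Y,F)$.
\item[(ii)] There is a biseparating map $C(X,E)\to C(Y,F)$.
\item[(iii)] $\upsilon_EX$ and $\upsilon_FY$ are homeomorphic, and either $\dens E=\dens F$, or $X$ is a $P$-space and $|E|=|F|$.
\end{itemize}
Each of (i) and (ii) implies (iii). If $E$ and $F$ are Banach spaces, or if $E=F$, all three are equivalent.
\end{theorem}

\begin{theorem}\label{mixed}
Let $E$ be finite-dimensional and let $F$ be an infinite-dimensional normed space. There is a biseparating map $C^*(X,E)\to C^*(Y,F)$ if and only if $\beta X$ and $\beta Y$ are homeomorphic, $Y$ is a $P$-space, and $|F|=\cc$.
\end{theorem}

We do not classify the case of two finite-dimensional spaces of different dimensions.

The other half of Araujo's theorem concerns modules over normal local rings. Without additivity, locality has to be required of the modules.

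\begin{theorem}\label{mod}
If there is a biseparating map between local admissible spaces $A(X,E)$ and $A(Y,F)$, then $\upsilon X$ and $\upsilon Y$ are homeomorphic.
\end{theorem}

For $C(X,E)$ and $C(Y,F)$, with $X$ and $Y$ realcompact, this is contained in \cite[Theorem 3.8]{FL}.

\bigskip\noindent{\bf Examples.}
1. Locality of the rings is not enough in Theorem \ref{mod}. Let $c_{00}=\bigcup_k\R^k$ carry the norm of $\ell_2$. Let $A(\N,c_{00})$ consist of the sequences contained in some $\R^k$. This is a module over the normal local ring $C(\N)$. Choose a bijection $\Phi:c_{00}\to\R$ with $\Phi(\R^k)=[-k,k]$ for all $k$. Then $f\mapsto\Phi\circ f$ is a biseparating map onto $C^*(\N)=C(\beta\N)$.

2. Completeness is needed in Theorem \ref{class}. Statement (iii) holds for $X=Y=[0,1]$, $E=c_{00}$ and $F=\ell_2$. But (i) and (ii) fail, since Lemma \ref{point}(a) below would make $\ell_2$ $\sigma$-compact.

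3. The base function $k$ cannot be dropped from Definition 2.1. In both $C^*(\N,\ell_2)$ and $C^*(\beta\N,\ell_2)$, exactly $\cc$ functions have a cozero set with a given nonempty trace on $\N$. So some bijection between these spaces preserves disjointness in both directions.

4. If measurable cardinals exist, $\upsilon_EX$ is a finer invariant than $\upsilon X$. Let $X$ be discrete of measurable cardinality, $Y=\upsilon X$ and $E=F=\ell_2(X)$. The unit vector basis shows that $\upsilon_EX=X$, whereas $\upsilon_FY=Y$ is not discrete. So there is no biseparating map, although $\upsilon X=\upsilon Y$.

\section{Proofs I}

In this section $T:A(X,E)\to A(Y,F)$ is a biseparating map between admissible spaces. The first proposition goes back to \cite{A1} for additive maps and to \cite{FL} for the spaces $C$ and $C^*$. We include a proof covering modules. Its first claim follows \cite[Section 2]{FL}.

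\begin{prop}\label{supp}
There is a homeomorphism $h:\beta Y\to\beta X$ such that, for every open $G\subset\beta X$ and all $f,g\in A(X,E)$, we have $f=g$ on $G\cap X$ if and only if $Tf=Tg$ on $h^{-1}(G)\cap Y$.
\end{prop}

\pf
Let $U,V$ denote regular open subsets of $X$. Put $U'=X\setminus\cl U$, and let $N(U)$ be the group of members of $A(X,E)$ vanishing on $U$. Write $V\prec U$ if $V$ and $X\setminus U$ are completely separated. In that case normality provides, for any $f_1,f_2\in A(X,E)$, a member equal to $f_1$ on $V$ and to $f_2$ off $U$. We use the same notation in $Y$.

By admissibility, the cozero sets of members of $A(X,E)$ form a base of $X$. Hence $N(U)\supset N(V)$ if and only if $U\subset V$. Also, the sets $N(U)$ are exactly the sets
\[\{f:c(f)\cap c(s)=\emptyset\text{ for all }s\in S\},\qquad S\subset A(X,E).\]
For fixed $k$, the bijection $f\mapsto T(k+f)-Tk$ preserves disjointness in both directions. It therefore induces an order isomorphism $\theta_k$ between the Boolean algebras of regular open sets, with
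\begin{equation}\label{coset}
T(k+N(U))=Tk+N(\theta_kU).
\end{equation}

\claim{1}{$\theta=\theta_k$ does not depend on $k$.}
A coset determines its subgroup. So (\ref{coset}) gives $\theta_kU=\theta_lU$ whenever $k=l$ on $U$. Now let $k,l$ be arbitrary and $V\prec U$. Take $m$ equal to $k$ on $V$ and to $l$ off $U$. Then $\theta_mU'=\theta_lU'$, and taking complements gives $\theta_mU=\theta_lU$. Thus
\[\theta_kV=\theta_mV\subset\theta_mU=\theta_lU.\]
The supremum of these sets $V$ is $U$, so $\theta_kU\subset\theta_lU$. The claim follows by symmetry.

\claim{2}{$V\prec U$ if and only if $\theta V\prec\theta U$.}
Let $V\prec U$, and suppose that $y\in\cl\theta V\setminus\theta U$. Then $y\in\cl\theta(U')$. Choose $g\in A(Y,F)$ with $g(y)\ne0$, and choose $f$ equal to $T^{-1}g$ on $V$ and to $T^{-1}0$ off $U$. Then $Tf=g$ on $\theta V$ and $Tf=0$ on $\theta(U')$, contrary to continuity at $y$. Hence $\cl\theta V\subset\theta U$.

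Next choose regular open sets $V_r$, for dyadic $r\in[0,1]$, with $V_0=V$, $V_1=U$ and $V_r\prec V_s$ for $r<s$. We have just seen that $\cl\theta V_r\subset\theta V_s$, so Urysohn's construction gives $\theta V\prec\theta U$. The converse is the same statement for $T^{-1}$.

\medskip
Taking traces identifies the regular open sets of $\beta X$ with those of $X$, and turns the relation $\cl G_1\subset G_2$ into $\prec$. By de Vries duality \cite{dV}, an isomorphism between the regular open algebras of two compact Hausdorff spaces that preserves this relation in both directions is induced by a homeomorphism. Call it $h$. Now (\ref{coset}) proves the assertion for regular open $G$, and every open set is a union of such sets.
\done

From now on we identify $\beta X$ and $\beta Y$ through $h$, and call this space $K$. Bars denote closures in $K$. Thus $X$ and $Y$ are dense in $K$, and for open $G\subset K$,
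\begin{equation}\label{loc}
f=g\text{ on }G\cap X\iff Tf=Tg\text{ on }G\cap Y.
\end{equation}
To prove $\upsilon X=\upsilon Y$, it suffices to prove $Y\subset\upsilon X$ and $X\subset\upsilon Y$.

Suppose that $A(X,E)$ is $C(X,E)$ or $C^*(X,E)$, and that all its members have limits at the points of a set $X_1$ with $X\subset X_1\subset K$. Then they extend continuously to $X_1$, and bounded functions remain bounded. So we may {\em enlarge} $X$ to $X_1$ without affecting (\ref{loc}). The same applies to $Y$.

The next lemma is a version of a device used in \cite[Proposition 5.2]{A1}, \cite{AJ} and \cite[Lemma 3.2]{LT}.

\begin{lemma}\label{ann}
Let $O_1\supset O_2\supset\cdots$ be neighborhoods of $p\in K$ whose intersection is not a neighborhood of $p$. There are open sets $W_j$ and continuous functions $\phi_j:K\to[0,1]$ such that:
\begin{itemize}
\item[(a)] $\phi_j=1$ on $W_j$, the support of $\phi_j$ lies in $O_j$, and the supports are pairwise disjoint;
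\item[(b)] the supports are locally finite at each point outside $\bigcap_jO_j$;
\item[(c)] every neighborhood of $p$ meets infinitely many $W_j$.
\end{itemize}
\end{lemma}

\pf
Take continuous $u_j:K\to[0,1]$ with $u_j(p)=0$ and $u_j=1$ off $O_j$, and put $u=\sum_j2^{-j}u_j$. Then $\{u<2^{-j}\}\subset O_j$, so $p\in\overline{\{u>0\}}$. The sets $H_i=\{2^{-i-2}<u<2^{-i}\}$, $i\ge4$, cover $\{0<u<2^{-4}\}$, and none has $p$ in its closure. Hence, for some $r\in\{0,1,2,3\}$, the sets $W_j=H_{4j+r}$ satisfy (c). Choose $\phi_j$ equal to $1$ on $W_j$ and supported in $\{2^{-i-3}<u<2^{-i+1}\}$, where $i=4j+r$. Then (a) holds. So does (b), because $u>0$ outside $\bigcap_jO_j$.
\done

If $p\notin\upsilon X$, the lemma applies with $X\cap\bigcap_jO_j=\emptyset$, and the supports are then locally finite in $X$. We shall use two further observations.

First, if $p\in Y$ and $g\in C(Y,F)$ equals $v_j$ on $W_j\cap Y$ for each $j$, then $g(p)$ is a cluster point of $(v_j)$. This follows from (c) and the density of $Y$.

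Second, if continuous functions $f_j$ have disjoint cozero sets and tend uniformly to $0$, then $\sum_jf_j$ is continuous. It is bounded if every $f_j$ is bounded.

\bigskip\noindent{\em Proof of Theorem \ref{mod}.}
Suppose that $p\in Y\setminus\upsilon X$, and take $W_j,\phi_j$ with supports locally finite in $X$. By normality, the ring contains functions $a_j$ equal to $1$ on $W_j\cap X$ and vanishing where $\phi_j$ does. Choose $g\in A(Y,F)$ with $g(p)\ne0$. By locality, $f=\sum_ja_jT^{-1}(jg)$ belongs to $A(X,E)$. By (\ref{loc}), $Tf=jg$ on $W_j\cap Y$.

There is a net $y_\alpha\to p$ with $y_\alpha\in W_{j_\alpha}\cap Y$ and $j_\alpha\to\infty$. Then $g(p)=\lim (Tf)(y_\alpha)/j_\alpha=0$, a contradiction. So $Y\subset\upsilon X$, and symmetrically $X\subset\upsilon Y$.
\done

\begin{lemma}\label{point}
Let $T$ map $C(X,E)$ onto $C(Y,F)$, or $C^*(X,E)$ onto $C^*(Y,F)$. Let $p\in X\cap Y$, and define $\Psi:F\to E$ by $\Psi(v)=(T^{-1}\widehat v)(p)$.
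\begin{itemize}
\item[(a)] If $p$ is not a $P$-point and $(\Psi(v_j))$ converges, then $(v_j)$ has a cluster point.
\item[(b)] In all cases, $|E|=|F|$.
\item[(c)] If $p$ is not a $P$-point, then $\dens E=\dens F$.
\end{itemize}
\end{lemma}

\pf
(a) Let $\Psi(v_j)\to e$. Choose $O_j$ as in Lemma \ref{ann}, so small that the functions $\phi_j\,(T^{-1}\widehat{v_j}-\widehat e)$ tend uniformly to $0$. Then
\[f=\widehat e+\sum_j\phi_j\,(T^{-1}\widehat{v_j}-\widehat e)\]
lies in the domain of $T$, and $Tf=v_j$ on $W_j\cap Y$. So $(Tf)(p)$ is a cluster point of $(v_j)$.

(b) Suppose that $p$ is a $P$-point and $\Psi(v)=\Psi(w)$. Then $T^{-1}\widehat v=T^{-1}\widehat w$ near $p$, so $v=w$ by (\ref{loc}). If $p$ is not a $P$-point, the fibers of $\Psi$ are relatively compact by (a), and so have at most $\cc$ elements. In both cases $|F|\le\cc\cdot|E|=|E|$. The reverse inequality is symmetric.

(c) If $\dens F>\dens E$, then $F$ has a closed discrete subset $D$ with $|D|>\dens E$. By (a), no sequence of distinct points of $D$ has a convergent image. Thus $\Psi$ is finite-to-one on $D$ and $\Psi(D)$ is discrete. This gives $|D|\le\dens E$, a contradiction. Symmetry completes the proof.
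\done

\section{Proofs II}

This section proves Theorem \ref{range}. Fix a base $(U_k)$ of closed balanced neighborhoods of $0$ in $E$ with $U_{k+1}+U_{k+1}\subset U_k$, and put
\[q_k(e)=\inf\{t>0:e\in tU_k\}.\]
Each $q_k$ is lower semicontinuous and positively homogeneous. A set is bounded exactly when every $q_k$ is bounded on it.

Let $T:C^*(X,E)\to C^*(Y,F)$ be biseparating and let $p\in K$. For $v\in F$ define
\[b_k(v)=\inf_O\ \sup_{x\in O\cap X}q_k\bigl((T^{-1}\widehat v)(x)\bigr),\]
where $O$ runs over the neighborhoods of $p$. These numbers are finite.

\begin{lemma}\label{bk}
\begin{itemize}
\item[(a)] If $p$ is not isolated in $K$, then each $b_k$ is bounded on some neighborhood of each point of $F$.
\item[(b)] Suppose that $p\notin\upsilon X$ and that each $b_k$ is bounded along $(v_j)$. Then there are $g\in C^*(Y,F)$ and open sets $W_j$ such that $g=v_j$ on $W_j\cap Y$ and every neighborhood of $p$ meets infinitely many $W_j$.
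\end{itemize}
\end{lemma}

\pf
(a) Otherwise there are $k$ and $v_j\to v$ with $b_k(v_j)>j$. Every open neighborhood of $p$ meets $\{x\in X:q_k((T^{-1}\widehat{v_j})(x))>j\}$ in a nonempty open subset of $X$. This subset is not $\{p\}$, since $p$ is not isolated. So we can choose inductively pairwise disjoint nonempty open sets $G_j\subset K$ with $p\notin\overline{G_j}$ and $q_k\circ T^{-1}\widehat{v_j}>j$ on $G_j\cap X$.

Take continuous $\psi_j:K\to[0,1]$ vanishing off $G_j$ and equal to $1$ on a nonempty open set. Then $g=\widehat v+\sum_j\psi_j\,(v_j-v)$ belongs to $C^*(Y,F)$. By (\ref{loc}), $T^{-1}g$ agrees with $T^{-1}\widehat{v_j}$ somewhere in $G_j\cap X$, for every $j$. Hence $T^{-1}g$ is unbounded, which is impossible.

(b) Take $M_k>\sup_jb_k(v_j)$. Choose decreasing neighborhoods $O_j$ of $p$ whose intersection misses $X$, with $q_k\circ T^{-1}\widehat{v_j}\le M_k$ on $O_j\cap X$ for all $k\le j$. With $\phi_j$ from Lemma \ref{ann}, the function $f=\sum_j\phi_jT^{-1}\widehat{v_j}$ is continuous on $X$. Its terms are bounded and disjointly supported, and $q_k\le M_k$ on the range of every term with $j\ge k$. So $f$ is bounded, and $g=Tf$ has the required property.
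\done

\begin{prop}\label{nec}
If $Y\not\subset\upsilon X$, then $(E,F)$ is exceptional.
\end{prop}

\pf
Take $p\in Y\setminus\upsilon X$. It is not isolated, because $X$ is dense. By Lemma \ref{bk}(b),
\begin{equation}\label{proper}
\text{if each $b_k$ is bounded along $(v_j)$, then $(v_j)$ has a cluster point in $F$.}
\end{equation}
The first two claims adapt classical arguments: Dieudonn\'e's for the separability of Fr\'echet-Montel spaces, and the Baire category argument for dense $G_\delta$ subgroups.

\claim{1}{$F$ is separable.}
Otherwise $F$ has an uncountable closed discrete subset $D$. Consider $(b_k)_k$ as a map from $D$ into the second countable space $\R^{\N}$. Some sequence of distinct points of $D$ has a convergent image, contrary to (\ref{proper}).

\claim{2}{$F$ is complete.}
Let $\widetilde F$ be the completion of $F$. Let $\Omega_k$ be the set of points of $\widetilde F$ having a neighborhood on whose trace $b_k$ is bounded. This set is open, and it contains $F$ by Lemma \ref{bk}(a). If $w\in\bigcap_k\Omega_k$, then (\ref{proper}) applies to any sequence in $F$ converging to $w$, so $w\in F$. Thus $F$ is a dense $G_\delta$ in $\widetilde F$. By Baire's theorem $F$ meets each of its cosets, and so $F=\widetilde F$.

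\claim{3}{$E$ is locally bounded if and only if $F$ is finite-dimensional.}
Suppose that $U_m$ is bounded. Then each $b_k$ is at most a constant multiple of $b_m$. By Lemma \ref{bk}(a) and (\ref{proper}), $F$ has a relatively compact neighborhood of $0$. Hence $F$ is finite-dimensional.

Conversely, let $F$ be finite-dimensional. Then $C^*(Y,F)=C(K,F)=C^*(X,F)$. So we may regard $T^{-1}$ as a biseparating map $C^*(X,F)\to C^*(X,E)$ satisfying (\ref{loc}), and apply Lemma \ref{bk} to it at $p$. All the gauges on $F$ are equivalent to a norm. Part (a) therefore gives one neighborhood $U$ of $0$ in $E$ on which all the corresponding functions $b_k$ are bounded. By part (b), every sequence in $U$ has a subsequence contained in the range of a member of $C^*(X,E)$. So no $q_k$ can tend to infinity along a sequence in $U$, and $U$ is bounded.

\claim{4}{$|E|=\cc$.}
Take $x\in X$. If $x\notin\upsilon Y$, then Claim 1, applied to $T^{-1}$, shows that $E$ is separable. If $x\in\upsilon Y$, we may enlarge $Y$ to contain $x$, because the separable metrizable space $F$ is realcompact. Lemma \ref{point}(b) then gives $|E|=|F|=\cc$.

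\medskip
The four claims together say that (E1) or (E2) holds and $|E|=\cc$.
\done

\begin{prop}\label{suf}
If $(E,F)$ is exceptional, there are bijections $\Phi_n:E\to F$ such that a sequence $(e_n)$ is bounded in $E$ if and only if $(\Phi_ne_n)$ is relatively compact in $F$.
\end{prop}

\pf
{\em Case (E1).} Let $q$ be the gauge of a bounded $U_m$, and fix a norm on $F$. For each $j\in\N$, the sets $\{j-1\le q<j\}$ and $\{j-1\le\|\cdot\|<j\}$ both have cardinality $\cc$. Let every $\Phi_n$ be one bijection that matches these sets.

\medskip
{\em Case (E2).} Put $B=\N^{\N}$. Call a set {\em small} if it is bounded in $E$, relatively compact in $F$, or coordinatewise bounded in $B$. In $B$ the last condition is relative compactness. Call a sequence of maps $\alpha_n$ between two of these spaces {\em faithful} if, for every $S\subset\N$ and every family $(z_n)_{n\in S}$, the set $\{z_n:n\in S\}$ is small exactly when $\{\alpha_nz_n:n\in S\}$ is small. Termwise composition preserves faithfulness.

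\claim{1}{There are faithful sequences $E\to B$, $F\to B$ and $B\to F$.}
Constant sequences suffice. For the first use $e\mapsto(1+\lfloor q_k(e)\rfloor)_k$. The Polish space $F$ embeds as a closed subset of $\R^{\N}$ \cite[4.17]{Ke}. Follow this embedding by $(t_k)\mapsto(1+\lfloor|t_k|\rfloor)_k$ to get the second. Finally, compact subsets of $F$ have empty interior, so $F$ is not $\sigma$-compact. By Hurewicz's theorem \cite[7.10]{Ke}, a Polish space that is not $\sigma$-compact contains a closed copy of $B$. This gives the third.

\claim{2}{There is a faithful sequence $B\to E$.}
No $U_k$ is bounded. Passing to a subsequence of the base, we may assume that $U_{k+1}$ never absorbs $U_k$. Choose $e_{k,l}\in U_{3k}\setminus lU_{3k+1}$ for $k,l\in\N$, and define
\[\sigma_n(a)=\sum_{k=1}^ne_{k,a(k)},\qquad\sigma_0=0.\]
For $n\ge k$ we have
\begin{equation}\label{tail}
\sigma_n(a)-\sigma_k(a)\in U_{3k+2}.
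\end{equation}

Suppose that $\{a_n:n\in S\}$ is small. For each $k$, (\ref{tail}) puts $\{\sigma_n(a_n):n\in S\}$ inside the sum of a finite set and $U_{3k+2}$. So this set is bounded.

Conversely, suppose that it is bounded, and that $k$ is the first coordinate in which $(a_n)_{n\in S}$ is unbounded. The vectors $\sigma_{k-1}(a_n)$ form a finite set. Hence all the vectors $\sigma_n(a_n)-\sigma_{k-1}(a_n)$ lie in $tU_{3k+2}$ for some $t\ge1$. For $n\in S$ with $n\ge k$, (\ref{tail}) gives
\[e_{k,a_n(k)}\in tU_{3k+2}+U_{3k+2}\subset tU_{3k+1}.\]
This forces $a_n(k)<t$, a contradiction.

\medskip
By composition we obtain faithful sequences $\alpha_n:E\to F$ and $\gamma_n:F\to E$. We can make them injective. Fix a nondegenerate compact segment in $F$ and well-order $E$ in type $\cc$. Recursively add to $\alpha_n(e)$ a vector of the segment, avoiding the fewer than $\cc$ values already chosen. Adding vectors from a fixed compact set does not affect smallness. Since $|F|=\cc$, the same procedure works for $\gamma_n$.

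The Cantor-Bernstein construction now gives bijections $\Phi_n:E\to F$ such that each $e$ satisfies $\Phi_ne=\alpha_ne$ or $e=\gamma_n\Phi_ne$. Given $(e_n)$, split $\N$ into two sets according to which equality holds for $e_n$. On each of them, $\{e_n\}$ is small exactly when $\{\Phi_ne_n\}$ is. A union of two sets is small exactly when both are, so the proposition follows.
\done

\noindent{\em Proof of Theorem \ref{range}.}
Assume (ii). Proposition \ref{nec}, applied to $T$ and $T^{-1}$, gives $Y\subset\upsilon X$ and $X\subset\upsilon Y$. Hence (i) holds.

Now let $(E,F)$ be exceptional. Restriction to $\N$ identifies $C^*(\beta\N,F)$ with the relatively compact sequences in $F$. By Proposition \ref{suf}, the map $(e_n)\mapsto(\Phi_ne_n)$ is therefore biseparating from $C^*(\N,E)$ onto $C^*(\beta\N,F)$. The spaces $\N$ and $\beta\N$ are realcompact and not homeomorphic, so (i) fails. If $(F,E)$ is exceptional, use the inverse of the corresponding map.
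\done

\section{Proofs III}

In this section $E$ and $F$ are normed. The biseparating map $T$ goes from $C(X,E)$ onto $C(Y,F)$, or from $C^*(X,E)$ onto $C^*(Y,F)$. The following lemma is needed only to cover measurable cardinals.

\begin{lemma}\label{meas}
If $\upsilon X=\upsilon Y$ in $K$, then $\upsilon_EX=\upsilon_FY$.
\end{lemma}

\pf
Enlarge $X$ and $Y$ to $\upsilon_EX$ and $\upsilon_FY$. It suffices to show that $|E|\le|F|$ implies $Y\subset X$. Indeed, by symmetry we may assume this inequality. Lemma \ref{point}(b) then gives $|E|=|F|$, and the opposite inclusion follows.

So let $|E|\le|F|$ and suppose that $p\in Y\setminus X$. Some $f_0\in C(X,E)$ has no limit at $p$. Its extension $K\to\beta E$ then sends $p$ outside $E$. Hence each point of $E$ has a neighborhood $H$ with $p\notin\overline{f_0^{-1}(H)}$.

By Stone's theorem \cite[4.4.1]{En}, $E$ has a cover $(H_i)_{i\in I}$ by nonempty open sets of this kind, where $I$ is the disjoint union of sets $I_n$ and each family $(H_i)_{i\in I_n}$ is discrete. Since $|I|\le|E|\le|F|$, we can choose distinct vectors $v_i\in F$. In the bounded case, subdivide each $I_n$ into countably many parts and renumber, so that the functions $T^{-1}\widehat{v_i}$, $i\in I_n$, are uniformly bounded.

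As $E$ is metrizable, there are continuous $\chi_i:E\to[0,1]$, equal to $1$ on $H_i$, whose supports form a discrete family for $i\in I_n$. Then
\[f_n=\sum_{i\in I_n}(\chi_i\circ f_0)\,T^{-1}\widehat{v_i}\]
belongs to the domain of $T$. Take open sets $G_i\subset K$ with $G_i\cap X=f_0^{-1}(H_i)$, and note that $p\notin\overline{G_i}$. By (\ref{loc}), $Tf_n=v_i$ on $G_i\cap Y$ for $i\in I_n$. Since $Tf_n$ is continuous at $p$, none of the sets
\[\bigcup\{G_i:i\in I_n,\ \|v_i-(Tf_n)(p)\|>1/l\},\qquad n,l\in\N,\]
has $p$ in its closure. These unions omit at most one index from each $I_n$. Thus $X$ is covered by countably many sets whose closures miss $p$. This contradicts $p\in Y\subset\upsilon X$.
\done

\noindent{\em Proof of Theorem \ref{class}.}
Assume (i) or (ii). The proof of Theorem \ref{range} or of Theorem \ref{mod}, respectively, gives $\upsilon X=\upsilon Y$ in $K$. By Lemma \ref{meas}, $\upsilon_EX=\upsilon_FY$. Enlarge $X$ and $Y$ to this common space. Lemma \ref{point} gives $|E|=|F|$. It also gives $\dens E=\dens F$ if the original $X$ has a point that is not a $P$-point. So (iii) holds.

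Conversely, assume (iii). After enlarging $X$ and $Y$ and identifying them, we may suppose that $X=Y$. This settles the case $E=F$. For Banach spaces, it suffices to find a bijection $\Phi:E\to F$ such that $\Phi$ and $\Phi^{-1}$ preserve bounded sets and, by composition, continuous functions on $X$. Then $f\mapsto\Phi\circ f$ proves both (i) and (ii).

\medskip
{\em Case 1: $\dens E=\dens F$.} We use two known theorems. The unit sphere of an infinite-dimensional Banach space is homeomorphic to a closed hyperplane (\cite{Kl}; see also \cite[Chapter III]{BP}). Infinite-dimensional Banach spaces of equal density character are homeomorphic \cite{T}. Together they give a homeomorphism $\varphi$ between the unit spheres of $E$ and $F$. Put $\Phi(te)=t\varphi(e)$ for $t\ge0$ and $\|e\|=1$. This is a norm-preserving homeomorphism.

\medskip
{\em Case 2: $X$ is a $P$-space and $|E|=|F|$.} Each shell $\{j-1\le\|\cdot\|<j\}$ contains a ball, and so has the cardinality of the whole space. Let $\Phi$ be any bijection matching the shells of $E$ with those of $F$. Continuous functions from $X$ to $E$ or $F$ are locally constant, so composition with $\Phi$ or $\Phi^{-1}$ preserves continuity.
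\done

\noindent{\em Proof of Theorem \ref{mixed}.}
Let $T$ be such a map. Proposition \ref{supp} identifies $\beta X$ with $\beta Y$. Since $E$ is finite-dimensional, we may enlarge $X$ to $K$. Then $Y\subset X$, and Lemma \ref{point}(b) gives $|F|=\cc$.

Suppose that $p\in Y$ is not a $P$-point. Then $p$ is not isolated. By Lemma \ref{bk}(a), the map $\Psi$ of Lemma \ref{point} is bounded on a neighborhood $V$ of $0$ in $F$. Every sequence in $V$ has a subsequence whose image converges in $E$. By Lemma \ref{point}(a), $V$ is relatively compact. This is impossible, because $F$ is infinite-dimensional. Hence $Y$ is a $P$-space.

Conversely, a homeomorphism between $\beta X$ and $\beta Y$ gives a biseparating map from $C^*(X,E)=C(\beta X,E)$ onto $C(\beta Y,E)=C^*(Y,E)$. The construction in Case 2 above gives one from $C^*(Y,E)$ onto $C^*(Y,F)$.
\done

\end{document}
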